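\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title[The generalizations of Capparelli's identity]{A short proof of the Dousse--Lovejoy generalizations of Capparelli's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the three generalizations of Capparelli's identity due to Dousse and Lovejoy from one short bijection, with no $q$-hypergeometric summation. The bijection also yields a generalization whose generating function is an infinite product in all of its parameters.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, listed in weakly decreasing order. In an overpartition, the last copy of each integer may be overlined. Capparelli's study of affine Lie algebras \cite{Ca1} led him to conjecture the following relative of the Rogers--Ramanujan identities.

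\begin{theorem}[Capparelli's identity]\label{th:capa}
The partitions of $n$ into distinct parts congruent to $0$, $2$, $3$ or $4$ modulo $6$ are equinumerous with the partitions of $n$ with no part $1$ in which neighboring parts differ by at least $2$, and differ by $2$ or $3$ only if their sum is divisible by $3$.
\end{theorem}

Proofs were found by Andrews \cite{An}, Capparelli \cite{Ca2}, and Tamba and Xie \cite{TX}. For some later approaches, see \cite{BU,Do,KR,Ku}. Alladi, Andrews and Gordon \cite{AAG} lifted the identity to parts in three colors $a,b,u$. We describe their result, and everything that follows, by means of the matrix
\begin{equation*}
M=\bordermatrix{ & a & b & u \cr a & 1 & -1 & 1 \cr b & 1 & 1 & 2 \cr u & 0 & -1 & 0}.
\end{equation*}
For a colored sequence $\lambda$, we write $|\lambda|$ for the sum of the parts and $r,s,t$ for the numbers of parts of colors $a,b,u$, respectively. As usual, $(z)_n=(z;q)_n=\prod_{0\le i<n}(1-zq^i)$.

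\begin{theorem}[Alladi--Andrews--Gordon]\label{th:aag}
Let $\lambda$ run over the colored partitions without $1_a$ or $1_b$ in which a part of color $x$ exceeds the next part, of color $y$, by at least $M(x,y)+1$. Then
\[
\sum_\lambda a^rb^sq^{|\lambda|}=(-q)_\infty(-aq^2;q^2)_\infty(-bq^2;q^2)_\infty .
\]
\end{theorem}

Theorem \ref{th:capa} is the case $(q,a,b)\to(q^3,q^{-2},q^{-4})$.

Dousse and Lovejoy \cite{DL} extended Theorem \ref{th:aag} to \emph{jagged overpartitions}. These are the finite sequences $\lambda=(\lambda_1,\dots,\lambda_N)$ of colored non-negative integers, with an optional overline on the last copy of each positive colored integer, such that $\lambda_N\notin\{0_a,0_b,\ov1_a,\ov1_b\}$ and
\begin{equation}\label{eq:diff}
\lambda_p-\lambda_{p+1}\ge M(x,y)+\chi_p \qquad (1\le p<N).
\end{equation}
Here $x$ and $y$ are the colors of $\lambda_p$ and $\lambda_{p+1}$, and $\chi_p$ is $1$ if $\lambda_p$ is overlined and $0$ if not. They studied three families $\J_1,\J_2,\J_3$, each defined by one further condition.
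\begin{itemize}
\item[$\J_1$:] If the smallest $u$-part equals the number of overlined parts from that part onward (itself included), then $\lambda_N$ is overlined.
\item[$\J_2$:] The last $s+t$ parts are overlined.
\item[$\J_3$:] The last $t$ parts are overlined.
\end{itemize}
With $k$ denoting the number of non-overlined parts, put
\[
G_i(d)=\sum_{\lambda\in\J_i}a^rb^sd^kq^{|\lambda|}
\qquad\text{and}\qquad
K_{r,s}=\frac{q^{r^2+r+s^2+s-\binom{r+s+1}{2}}}{(q^2;q^2)_r(q^2;q^2)_s}.
\]
All series are formal. The main results of \cite{DL}, Theorems 1.5--1.7 and 1.8--1.10 there, read as follows.

\begin{theorem}[Dousse--Lovejoy]\label{th:DL}
We have
\begin{align}
G_1(d)&=\frac{(-q)_\infty}{(dq)_\infty}\sum_{r,s\ge0}K_{r,s}\,a^rb^sd^{r+s}(-q/d)_{r+s},\label{eq:G1}\\
G_2(d)&=(-q)_\infty(-bq^2;q^2)_\infty\sum_{r\ge0}\frac{q^{\binom{r+1}{2}}(ad)^r(-q/d)_r}{(q^2;q^2)_r},\label{eq:G2}\\
G_3(d)&=(-q)_\infty\sum_{r,s\ge0}K_{r,s}\,a^rb^sd^{r+s}(-q/d)_{r+s}.\label{eq:G3}
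\end{align}
\end{theorem}

\begin{theorem}[Dousse--Lovejoy]\label{th:DL1}
We have
\[
(q)_\infty G_1(1)=G_3(1)=\frac{(-q)_\infty(-aq)_\infty(-bq)_\infty}{(abq;q^2)_\infty},
\qquad
G_2(1)=(-q)_\infty(-aq)_\infty(-bq^2;q^2)_\infty .
\]
\end{theorem}

The only earlier proof of Theorem \ref{th:DL} that we know is the original one. It writes each $G_i(d)$ as a quadruple sum, and reduces the three sums in turn using the $q$-Chu--Vandermonde summation and the $q$-binomial theorem. The proof below has no auxiliary multiple sums and uses neither formula. It assumes only the evident generating functions for overpartitions and for partitions into distinct parts.

The idea is to cut $\lambda$ by position as well as by color. Call the first $r+s$ parts of $\lambda$ its \emph{head} and the last $t$ parts its \emph{tail}, whatever their colors may be. The overlines in the head turn out to be free. Those in the tail can be moved onto the $u$-parts, and the condition defining $\J_1$ says exactly that the outcome is an ordinary overpartition. This gives a single formula which contains \eqref{eq:G1}--\eqref{eq:G3}. We write $[m]=\{1,\dots,m\}$, and $\sigma(S)$ for the sum of the elements of a set $S$.

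\begin{theorem}\label{th:main}
Fix $r,s\ge0$ and $H\subseteq[r+s]$. Let $\lambda$ run over the members of $\J_1$ with $r$ parts of color $a$ and $s$ parts of color $b$ whose head is overlined precisely at the positions in $H$. If $\kappa(\lambda)$ is the number of non-overlined parts in the tail, then
\begin{equation}\label{eq:main}
\sum_\lambda d^{\kappa(\lambda)}q^{|\lambda|}=q^{\sigma(H)}K_{r,s}\,\frac{(-q)_\infty}{(dq)_\infty}.
\end{equation}
\end{theorem}

Dousse and Lovejoy point out in \cite[Section 6]{DL} that their series are products at $d=0$ and $d=1$ but not for general $d$. The case $H=[r+s]$ gives an extension of Theorem \ref{th:aag} that is a product for every $d$.

\begin{corollary}\label{cor}
Let $\lambda$ run over the members of $\J_1$ whose first $r+s$ parts are overlined. Then
\[
\sum_\lambda a^rb^sd^kq^{|\lambda|}=\frac{(-q)_\infty(-aq^2;q^2)_\infty(-bq^2;q^2)_\infty}{(dq)_\infty}.
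\]
\end{corollary}

Our tools come from earlier work. When every part is overlined, our map is essentially the bijection of Alladi, Andrews and Gordon \cite{AAG}, which builds on ideas of Bressoud and was recently extended by Alamoudi and Alladi \cite{AA}. That bijection already removes a staircase, sorts out the $u$-parts, uses parity, and splits a partition into distinct parts at $r+s$. Generalized staircases, and levels close to our heights, are used in \cite{DL}, where Section 5 also interprets the double sum by parity and sketches its evaluation at $d=1$. Li and Schlosser \cite[Section 2]{LS} combine parity with alternating words on levels to prove bijectively the relevant case of the $q$-Chu--Vandermonde summation. Lemmas \ref{lem:split} and \ref{lem:parity} and equation \eqref{eq:words} are versions of these arguments. The encoding of an overpartition by a partition and a set of positions is also classical \cite{JS,CL}. What we add is the cut into head and tail, which explains the condition defining $\J_1$ and reduces the three families to one. We give full proofs and invoke no result of these papers.

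We prove Theorem \ref{th:main} in Section 2 and read off the other statements in Section 3. Section 4 contains two examples, and Section 5 two further consequences of the proof.

\section{Heights, parity, and the proof of Theorem \ref{th:main}}

The \emph{gaps} of an integer sequence $\xi=(\xi_1,\dots,\xi_N)$ are the $N$ numbers $\xi_p-\xi_{p+1}$, where $\xi_{N+1}=0$ is a phantom part. If $\xi$ is colored, the phantom has color $a$. For $S\subseteq[N]$, let $\xi+S$ be the sequence, with the same colors, obtained by increasing the $p$th gap by $1$ for each $p\in S$. This is the generalized staircase of \cite{DL}. Explicitly,
\begin{equation}\label{eq:stair}
(\xi+S)_p=\xi_p+\#\{i\in S: i\ge p\},\qquad |\xi+S|=|\xi|+\sigma(S).
\end{equation}
A colored integer sequence is \emph{plain} if each of its gaps, including the last, is at least the corresponding entry of $M$.

\begin{lemma}\label{lem:split}
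In a plain sequence, the parts of each color are non-negative and weakly decreasing. Separating the $u$-parts from the others is a bijection from plain sequences to pairs $(\nu,\pi)$, where $\nu$ is a plain sequence without $u$-parts and $\pi$ is a finite weakly decreasing sequence of non-negative integers.
\end{lemma}

\begin{proof}
Give $n_a$, $n_b$ and $n_u$ the \emph{heights} $n$, $n-1$ and $n+\frac12$. In terms of heights, the minimal differences $M$ become
\[
\bordermatrix{ & a & b & u \cr a & 1 & 0 & 1/2 \cr b & 0 & 1 & 1/2 \cr u & 1/2 & 1/2 & 0}.
\]
So a sequence is plain if and only if, with the phantom included,
\begin{equation}\label{eq:height}
\text{the heights weakly decrease, and at each integer height the colors $a$ and $b$ alternate.}
\end{equation}
This gives the first assertion. The $u$-parts are alone at the heights $\frac12,\frac32,\dots$, and \eqref{eq:height} allows any number of them at each such height, independently of the other parts. This gives the second.
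\end{proof}

\begin{lemma}\label{lem:parity}
Let $P_{r,s}=\sum_\nu q^{|\nu|}$, summed over the plain sequences with $r$ parts of color $a$, $s$ of color $b$ and none of color $u$. Then $P_{r,s}=K_{r,s}(-q)_{r+s}$.
\end{lemma}

\begin{proof}
Round each gap of $\nu$ up to an even number. That is, form $\alpha=\nu+O$, where $O\subseteq[r+s]$ is the set of positions of the odd gaps. The entries $M(x,y)$ with $x,y\in\{a,b\}$ are all odd. Hence $\nu\mapsto(\alpha,O)$ is a bijection onto the pairs in which $O$ is arbitrary and the gaps of $\alpha$ are even and at least $M(x,y)+1$. This bound is $0$ for $(x,y)=(a,b)$ and $2$ otherwise. So $\alpha$ consists of any $r$ distinct positive even $a$-parts and any $s$ distinct positive even $b$-parts, listed in decreasing order with $a$ first in case of a tie. Therefore
\[
P_{r,s}=\frac{q^{r^2+r}}{(q^2;q^2)_r}\cdot\frac{q^{s^2+s}}{(q^2;q^2)_s}\prod_{p=1}^{r+s}(1+q^{-p})=K_{r,s}(-q)_{r+s}.\qedhere
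\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check that the jagged overpartitions with $N$ parts, overlined at the positions in $S\subseteq[N]$, are exactly the sequences $\lambda=\mu+S$ with $\mu$ plain. Excluding $0_a,0_b,\ov1_a,\ov1_b$ and overlined zeros from the last position amounts to imposing \eqref{eq:diff} at $p=N$, with the phantom $0_a$. So every jagged overpartition has this form. Conversely, if $\mu$ is plain, then $\lambda=\mu+S$ satisfies \eqref{eq:diff} for all $p\le N$. By Lemma \ref{lem:split} and \eqref{eq:stair}, we have $\lambda_p\ge\chi_p$, and $\lambda_p-\lambda_{p'}\ge\chi_p+\dots+\chi_{p'-1}$ whenever $p<p'$ carry the same color. Thus all parts are non-negative, and an overlined part is positive and is the last copy of its colored integer, as required.

Now put $m=r+s$, so that $N=m+t$. Split $\mu$ into $(\nu,\pi)$ by Lemma \ref{lem:split}, and split $S$ between the head and the tail:
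\[
S=H\cup\{m+i: i\in T\},\qquad T\subseteq[t].
\]
Since $\pi$ has $t$ parts, we can form $\rho=\pi+T$ and overline it at the positions in $T$. As $(\pi,T)$ varies, $\rho$ runs once through the sequences of $t$ integers whose gaps are at least $1$ at overlined parts and at least $0$ elsewhere. Such a sequence is an overpartition precisely when it is empty or $\rho_t>0$.

Suppose that $t>0$. The last $u$-part of $\lambda$ is the smallest one. By \eqref{eq:stair}, it equals $\pi_t$ plus the number of overlined parts from that part onward. The condition defining $\J_1$ therefore reads ``if $\pi_t=0$, then $t\in T$,'' which is to say $\rho_t>0$. For $t=0$ the condition is vacuous.

Consequently, for fixed $r,s,H$, the map $\lambda\mapsto(\nu,\rho)$ is a bijection from the sequences in \eqref{eq:main} to the pairs in which $\nu$ is counted by $P_{r,s}$ and $\rho$ is an arbitrary overpartition. This overpartition has $\#T$ overlined parts and $\kappa(\lambda)$ non-overlined parts, and
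\[
|\lambda|=|\nu|+|\pi|+\sigma(S)=\sigma(H)+|\nu|+|\rho|+m\cdot\#T .
\]
So a part $\ov n$ of $\rho$ has weight $q^{m+n}$, and a part $n$ has weight $dq^n$. By Lemma \ref{lem:parity},
\[
\sum_\lambda d^{\kappa(\lambda)}q^{|\lambda|}
=q^{\sigma(H)}\cdot K_{r,s}(-q)_m\cdot\frac{(-q^{m+1})_\infty}{(dq)_\infty}
=q^{\sigma(H)}K_{r,s}\,\frac{(-q)_\infty}{(dq)_\infty}.\qedhere
\]
\end{proof}

\section{Overlining the head and the proofs of Theorems \ref{th:DL} and \ref{th:DL1}}

\begin{proof}[Proof of Theorem \ref{th:DL}]
Again let $m=r+s$, so that $k=(m-\#H)+\kappa(\lambda)$. Multiply \eqref{eq:main} by $a^rb^sd^{m-\#H}$ and sum over $H$, $r$ and $s$. Since
\begin{equation}\label{eq:head}
\sum_{H\subseteq[m]}d^{m-\#H}q^{\sigma(H)}=\prod_{p=1}^m(d+q^p)=d^m(-q/d)_m,
\end{equation}
we get \eqref{eq:G1}.

A member of $\J_3$ either has no $u$-part or ends with an overlined part. Hence $\J_3$ is the subset of $\J_1$ on which $\kappa(\lambda)=0$. Restricting to this subset deletes the factor $1/(dq)_\infty$ from \eqref{eq:main}, and we get \eqref{eq:G3}.

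Finally, $\J_2$ is the subset of $\J_3$ on which $H$ contains $r+1,\dots,m$. This replaces \eqref{eq:head} by $q^{\binom{m+1}{2}-\binom{r+1}{2}}d^r(-q/d)_r$, so
\[
G_2(d)=(-q)_\infty\sum_{s\ge0}\frac{b^sq^{s^2+s}}{(q^2;q^2)_s}\sum_{r\ge0}\frac{q^{\binom{r+1}{2}}(ad)^r(-q/d)_r}{(q^2;q^2)_r}.
\]
The sum over $s$ counts partitions into distinct even parts. It thus equals $(-bq^2;q^2)_\infty$, and we get \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:DL1}]
At $d=1$, the sum in \eqref{eq:G2} is $\sum_r a^rq^{\binom{r+1}{2}}/(q)_r$, which counts partitions into distinct parts and equals $(-aq)_\infty$. By Lemma \ref{lem:parity}, the sum in \eqref{eq:G1} and \eqref{eq:G3} becomes $\sum_{r,s}P_{r,s}a^rb^s$, which counts all plain sequences without $u$-parts. By \eqref{eq:height}, such a sequence consists of one alternating word in $n_a$ and $(n+1)_b$ for each height $n\ge0$. Each word is uniquely an optional $b$, followed by some number of pairs $ab$, followed by an optional $a$. At height $0$ the phantom rules out the final $a$. Hence
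\begin{equation}\label{eq:words}
\sum_{r,s\ge0}P_{r,s}a^rb^s=\prod_{n\ge0}\frac{1+bq^{n+1}}{1-abq^{2n+1}}\prod_{n\ge1}(1+aq^n)=\frac{(-aq)_\infty(-bq)_\infty}{(abq;q^2)_\infty},
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{th:aag}]
For $H=[r+s]$ we have $k=\kappa(\lambda)$, and $q^{\sigma(H)}K_{r,s}$ counts pairs of partitions into $r$ and $s$ distinct even parts. Multiplying \eqref{eq:main} by $a^rb^s$ and summing gives the corollary. Its case $d=0$ is Theorem \ref{th:aag}.
\end{proof}

\section{Some examples}

We first follow the bijection on
\[
\lambda=(7_b,\ov5_u,4_a,2_u,\ov2_u,1_a,\ov2_b)\in\J_1 .
\]
Here $r=s=2$, $t=3$ and $S=\{2,5,7\}$, so $m=4$, $H=\{2\}$ and $T=\{1,3\}$. The underlying plain sequence is
\[
\mu=(4_b,2_u,2_a,0_u,0_u,0_a,1_b),\quad\text{with heights}\quad 3,\tfrac52,2,\tfrac12,\tfrac12,0,0 .
\]
It splits into $\nu=(4_b,2_a,0_a,1_b)$ and $\pi=(2,0,0)$, and then $\rho=(\ov4,1,\ov1)$. The gaps of $\nu$ are $2,2,-1,1$, so $O=\{3,4\}$ and $\alpha=(6_b,4_a,2_a,2_b)$.

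Each factor of \eqref{eq:main} is now visible. The set $H$ contributes $q^2$, and $\alpha$ contributes $q^{14-10}$ to $K_{2,2}$. The set $[4]\setminus O=\{1,2\}$ and the overlined parts of $\rho$, each increased by $4$, form the partition $(8,5,2,1)$ counted by $(-q)_\infty$. The remaining part of $\rho$ contributes $dq$ to $1/(dq)_\infty$. The total weight is $dq^{23}$, in agreement with $\kappa(\lambda)=1$ and $|\lambda|=23$.

To illustrate Corollary \ref{cor}, take the coefficient of $a^0b^1q^4$ in the product, which is $2+2d+d^2$. The five corresponding jagged overpartitions are
\[
(\ov4_b),\quad(\ov2_u,\ov2_b),\quad(\ov2_u,2_b),\quad(\ov3_u,1_b),\quad(\ov2_u,1_u,1_b).
\]

\section{Concluding remarks}

The overpartition $\rho$ has one part for each $u$-part of $\lambda$. We may therefore mark the $u$-parts with a further variable $c$, and the factor $(-q)_\infty/(dq)_\infty$ in \eqref{eq:main} becomes
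\[
\frac{(-q)_{r+s}(-cq^{r+s+1})_\infty}{(cdq)_\infty}.
\]
For $d=0$ and $H=[r+s]$, this recovers the three-parameter refinement in \cite{AAG}.

The proof also counts jagged overpartitions subject to no extra condition, a case set aside in \cite[Section 3]{DL}. Dropping the condition defining $\J_1$ just allows $\rho$ to end in any number of non-overlined zeros. The generating function for all jagged overpartitions is thus $G_1(d)/(1-d)$.

\end{document}
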